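\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\sm}{\setminus}

\title{Shotgun reconstruction of random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Adhikari and Chakraborty conjectured that the Linial--Meshulam random complex $Y_d(n,p)$ can be reconstructed from the $1$-neighbourhoods of its $(d-1)$-faces when $p=n^{-\alpha}$ and $0<\alpha<1/2$. We prove this for every $d\ge2$, even if we are not told which neighbourhood belongs to which face. Moreover, we show that the transition occurs at
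\[
np^2=\frac{(d+2)\log n+d\log\log n}{d(d+1)^2}+O(1).
\]
The obstruction is not local: just below the threshold other complexes with the same neighbourhoods exist, but each of them differs from the original in polynomially many faces.
\end{abstract}

\section{Introduction}

The reconstruction conjecture of Kelly \cite{Kelly} and Ulam \cite{Ulam} says that a graph with three or more vertices can be recovered from its vertex-deleted subgraphs. For random structures, far smaller fragments often suffice. Mossel and Ross \cite{MR} began the systematic study of this phenomenon under the name \emph{shotgun assembly}: we are handed the ball of radius $r$ around each vertex, up to isomorphism, and must put the structure back together.

Much of the subsequent work concerns the random graph $G(n,p)$. For $r=1$ and $p=n^{-\alpha}$, Gaudio and Mossel \cite{GM} showed that reconstruction is possible when $0<\alpha<1/3$ and impossible when $1/2<\alpha<1$. Huang and Tikhomirov \cite{HT} proved that $p\ge n^{-1/2}\log^Cn$ suffices (for $p$ below a small constant), while Johnston, Kronenberg, Roberts and Scott \cite{JKRS} showed that reconstruction still fails at $np^2=(\log n)/25$. For larger radii see \cite{JKRS}, Ding, Jiang and Ma \cite{DJM}, and Chen \cite{Chen}.

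Adhikari and Chakraborty \cite{AC} took up the problem in higher dimensions. The random complex $Y_d(n,p)$ of Linial and Meshulam \cite{LM} and Meshulam and Wallach \cite{MW} has $n$ vertices and a complete $(d-1)$-skeleton, and contains each $d$-face independently with probability $p$. Thus $Y_1(n,p)=G(n,p)$. Suppose that for each $(d-1)$-face we are told the isomorphism type of its $1$-neighbourhood. It is shown in \cite{AC} that this determines $Y_d(n,n^{-\alpha})$ with high probability when $0<\alpha<1/3$, and does not when $1/2<\alpha<1$. Adhikari and Chakraborty conjectured that reconstruction is possible for all $0<\alpha<1/2$. The case $d=1$ is the theorem of Huang and Tikhomirov, and we know of no improvement on \cite{AC} for $d\ge2$.

Here we prove the conjecture, and locate the threshold value of $np^2$ up to an additive constant. We also work with less information, namely the unordered multiset of neighbourhoods, so the skeleton has to be reassembled as well. Let
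\[
\lambda_d=\frac{(d+2)\log n+d\log\log n}{d(d+1)^2}.
\]

\begin{thm}\label{intro}
For every $d\ge2$ there is a constant $C$ such that the following holds for $1/n\le p\le1/2$. With high probability, $Y_d(n,p)$ is determined up to isomorphism by the multiset of its $1$-neighbourhoods if $np^2\ge\lambda_d+C$, and is not if $np^2\le\lambda_d-C$.
\end{thm}

Both halves are proved in a stronger form (Theorems \ref{main} and \ref{lower}), which gives the same threshold for the problem posed in \cite{AC}.

The usual way to show that shotgun assembly fails is to find a small \emph{blocking configuration} \cite{MR}, which can be switched without changing any ball. Our second result (Theorem \ref{nonlocal}) shows that this cannot work near the threshold of Theorem \ref{intro}, where every ambiguity involves polynomially many faces.

We give definitions and precise statements below. Section \ref{prob} collects the properties of the random complex that we need, and Section \ref{struct} deduces that its links can be reassembled in essentially one way. The theorems are proved in Sections \ref{upper} and \ref{lowersec}, and Section \ref{questions} contains some open problems.

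\subsection{Definitions and results}

Fix $d\ge2$ and put $k=d+1$. Every complex has vertex set $[n]$, dimension at most $d$ and a complete $(d-1)$-skeleton, unless it is a neighbourhood as defined below. We identify a complex $Y$ with its set of \emph{facets}, meaning its faces of size $k$. A \emph{ridge} is a $d$-subset of $[n]$, and a \emph{hinge} is a $(d-1)$-subset. We write $\sigma+v$ for $\sigma\cup\{v\}$ and $\sigma-x$ for $\sigma\sm\{x\}$.

For a ridge $\sigma$, let $\Gamma_Y(\sigma)=\{v\notin\sigma:\sigma+v\in Y\}$. Two ridges are adjacent if their union is a facet. Following \cite{AC}, the \emph{$1$-neighbourhood} $B_Y(\sigma)$ consists of the faces of $Y$ contained in the union of two ridges, each equal or adjacent to $\sigma$. Equivalently, it consists of the faces inside $\sigma\cup\Gamma_Y(\sigma)$ that have at most two vertices outside $\sigma$. We regard it as an abstract complex, in which $\sigma$ is not marked. The \emph{deck} of $Y$ is the multiset of isomorphism types of the complexes $B_Y(\sigma)$.

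A \emph{rearrangement} of $Y$ is a pair $(Y',f)$, where $Y'$ is a complex and $f$ is a permutation of the ridges with $B_{Y'}(f(\sigma))\cong B_Y(\sigma)$ for all $\sigma$. So $Y'$ has the same deck as $Y$ exactly when it belongs to a rearrangement.

\begin{thm}\label{main}
There is a constant $C=C(d)$ such that if $p\le1/2$ and $np^2\ge\lambda_d+C$, then with high probability $Y=Y_d(n,p)$ has the following property. For every rearrangement $(Y',f)$ there is a permutation $\pi$ of $[n]$ such that $Y'=\pi(Y)$ and $f(\sigma)=\pi(\sigma)$ for all ridges $\sigma$.
\end{thm}

If $f$ is the identity then so is $\pi$, and hence $Y'=Y$. This is \emph{exact reconstruction} in the sense of \cite{AC}. For $p=n^{-\alpha}$ with $0<\alpha<1/2$ our proof gives failure probability $O(1/n)$, so the conjecture holds with the polynomial rate asked for there. In the other direction, it does not help to know which neighbourhood is which.

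\begin{thm}\label{lower}
There is a constant $C=C(d)$ such that if $p\ge Cn^{-1-1/d}$ and $np^2\le\lambda_d-C$, then with high probability $Y=Y_d(n,p)$ has the following property. There is a complex $Y'\not\cong Y$ with $B_{Y'}(\sigma)\cong B_Y(\sigma)$ for all ridges $\sigma$.
\end{thm}

Since $\frac1{d(d+1)}<\frac{d+2}{d(d+1)^2}$, the next theorem applies well below the threshold.

\begin{thm}\label{nonlocal}
For every $\varepsilon>0$ there is a $\delta>0$ such that if $p\le1/2$ and $np^2\ge\frac{(1+\varepsilon)\log n}{d(d+1)}$, then with high probability $Y=Y_d(n,p)$ has the following property. Every complex $Y'\not\cong Y$ with the same deck as $Y$ satisfies $|Y\triangle Y'|>n^\delta$.
\end{thm}

Let us outline the proofs. The link of a hinge is a binomial random graph, and each $B_Y(\sigma)$ contains vertex neighbourhoods from $d$ different links. We call these \emph{pieces}. Results about graphs cannot be applied one link at a time, because a link of $Y'$ might be glued together from pieces of many links of $Y$. To exclude this we use a method of Przykucki, Roberts and Scott \cite{PRS}. A union bound shows that the pieces in question cover almost as few facets as possible, and an isoperimetric stability result then shows that almost all of them come from one link.

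Next we follow the plan used for graphs by Huang and Tikhomirov \cite{HT}. We show that the local isomorphisms mostly agree on edges, then that they mostly agree on vertices and are close to the identity, and finally we remove the exceptions. As in \cite{HT} and \cite{Chen}, the union bound is made affordable by recording only a small part of the local isomorphisms. These steps need different proofs here, since at our density the triangles are too scarce for the estimates of \cite{HT}, and many facets lie in none at all.

The outcome is that $f$ comes from a permutation of the vertices, and that $Y'$ differs from $Y$ only on $k$-sets which the neighbourhoods fail to reveal. Such sets can be exchanged provided that the degree of every ridge is preserved. Above the threshold, a subcritical exploration shows that no exchange exists. Below it, we obtain one by counting.

\subsection{Notation}

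From now on $Y=Y_d(n,p)$. Implicit constants may depend on $d$ and on any other fixed parameters, and \emph{almost all} means all but a proportion $o(1)$.

\begin{itemize}
\item $\lambda=np^2$ and $M=n^2p/2$.
\item $\theta=\exp(-\binom k2\lambda)$, $q=np\theta$ and $R=n\theta q^d=n^kp^d\theta^k$. Note that $q^k=Rp$.
\item For a hinge $\tau$, the \emph{link} $G_\tau$ is the graph on $V_\tau=[n]\sm\tau$ in which a pair $e$ is an edge if $\tau\cup e\in Y$. The set of neighbours of $a$ in $G_\tau$ is $N_\tau(a)$.
\item A \emph{piece} is a pair $(\tau,a)$ with $a\in V_\tau$. We identify it with the graph $G_\tau[N_\tau(a)]$ when speaking of its vertices and edges.
\item An edge of a graph is \emph{heavy} if it lies in at least $\lambda/2$ triangles, and \emph{light} otherwise.
\item A pair $ab$ is \emph{visible} in $G_\tau$ if there is a vertex $w$ such that $wa$ and $wb$ are heavy edges. A $k$-set $F$, which need not be a facet, is \emph{hidden} if there is no hinge $\tau\subset F$ for which $F\sm\tau$ is visible in $G_\tau$.
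\item In a graph, $e(S,T)$ is the number of ordered pairs of adjacent vertices in $S\times T$.
\item For a family $A$ of $k$-sets, $\partial A$ is the set of ridges contained in members of $A$.
\end{itemize}

The parameter $R$ governs the threshold. We have
\begin{equation}\label{logR}
2\log R=(d+2)\log n+d\log\lambda-dk^2\lambda,
\end{equation}
so if $\lambda=\lambda_d+x$ with $x$ fixed, then
\begin{equation}\label{window}
2\log R=-dk^2x+d\log\frac{d+2}{dk^2}+o(1).
\end{equation}

\section{Probabilistic arguments}\label{prob}

Until Section \ref{lowersec} we assume that $p\le1/2$ and $\lambda\ge c\log n$ for a constant $c>0$. By passing to subsequences, it is enough to treat the \emph{sparse case} $p\to0$ and the \emph{dense case} in which $p$ is bounded away from $0$. In the sparse case $\lambda\to\infty$, $np\ge\sqrt n$ and $\lambda=o(np)$. We need two standard results; for the first, see \cite[Theorems 4.4 and 4.5]{MU}.

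\begin{lem}[Chernoff's inequality]
Let $X$ be binomial with mean $\mu$. Then $\bP[X\le(1-\varepsilon)\mu]\le e^{-\varepsilon^2\mu/2}$ and $\bP[X\ge(1+\varepsilon)\mu]\le e^{-\varepsilon^2\mu/3}$ for $0<\varepsilon\le1$, and $\bP[X\ge t]\le2^{-t}$ for $t\ge6\mu$.
\end{lem}

In particular,
\begin{equation}\label{tail}
\bP[\Bin(m,p')<\lambda/2]\le e^{-\lambda/12}\qquad\text{whenever }mp'\ge0.9\lambda.
\end{equation}

\begin{thm}[{Lei and Rinaldo \cite[Theorem 5.2]{LR}}]\label{spectral}
For all $c_0,r>0$ there is a constant $C$ such that the following holds. If $A$ is the adjacency matrix of $G(N,p)$ and $\Delta\ge\max\{Np,c_0\log N\}$, then $\|A-\bE A\|\le C\sqrt\Delta$ with probability at least $1-N^{-r}$.
\end{thm}

Here $\|\cdot\|$ is the operator norm. We write $J$ for the all-ones matrix.

\begin{lem}\label{basic}
In the sparse case there are constants $C_0$ and $K$ such that the following hold with probability $1-O(1/n)$.
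\begin{enumerate}[label=\textup{(\alph*)}]
\item In every link, all degrees are $(1\pm n^{-1/8})np$, and any two vertices have at most $6\lambda+\log^2n$ common neighbours.
\item The adjacency matrix $A$ of every link satisfies $\|A-pJ\|\le C_0\sqrt{np}$, and that of every piece satisfies $\|A-pJ\|\le C_0\sqrt\lambda$.
\item In every link, any two vertices $a,b$ have fewer than $K$ common neighbours $w$ for which $aw$ is light.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Chernoff's inequality. Conditional on its vertex set, a piece is a binomial random graph. By (a) we may assume that it has between $\sqrt n/2$ and $2np$ vertices. So (b) follows from Theorem \ref{spectral} with $r$ large and a union bound.

For (c), fix $\tau$ and distinct $a,b,w_1,\dots,w_K\in V_\tau$, and expose $N_\tau(a)$ and $N_\tau(b)$. The $w_i$ are all common neighbours with probability $p^{2K}$. If (a) holds then $N_\tau(a)\sm\{b,w_1,\dots,w_K\}$ has at least $0.9np$ elements, and the pairs joining it to the $w_i$ are unexposed. By \eqref{tail}, the conditional probability that all the edges $aw_i$ are light is at most $e^{-K\lambda/12}$. The probability that (a) holds and (c) fails is therefore at most $n^{d+1}(\lambda e^{-\lambda/12})^K$, which is $O(1/n)$ for large $K$.
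\end{proof}

Part (b) implies that for any sets $S,T$ of vertices in a piece,
\begin{equation}\label{mix}
\big|e(S,T)-p|S||T|\big|\le C_0\sqrt{\lambda|S||T|}.
\end{equation}
The same holds in a link with $np$ in place of $\lambda$. Applying (b) to the all-ones vector, and using (a) and Cauchy--Schwarz, we see that the degrees in every piece satisfy
\begin{equation}\label{conc}
\sum_b|\deg(b)-\lambda|=o(np\lambda).
\end{equation}
Hence every piece has $(1+o(1))np\lambda/2$ edges, and almost all edges at any given vertex of a link are heavy.

The next lemma says that if we move some vertices of a piece, then few of their edges land on edges.

\begin{lem}\label{moved}
In the sparse case, the following holds with probability $1-O(1/n)$. Let $\tau$ be a hinge, let $S$ and $Z$ be disjoint sets of vertices of a piece $(\tilde\tau,w)$, and let $\psi:S\cup Z\to V_\tau$ be an injection. Suppose that either
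\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tilde\tau\ne\tau$ and $Z=\emptyset$, or
\item $\tilde\tau=\tau$, the image of $\psi$ avoids $w$, and $Z$ is the set of fixed points of $\psi$.
\end{enumerate}
Then at most $o(\lambda)|S|$ edges $e$ of $G_{\tilde\tau}[S\cup Z]$ meet $S$ and satisfy $\psi(e)\in E(G_\tau)$, where the $o(\lambda)$ term depends only on $n$ and $p$.
\end{lem}

\begin{proof}
Fix $\tau,\tilde\tau,w$ and expose $N=N_{\tilde\tau}(w)$. We may assume that $|N|\le2np$. For $s\ge1$ there are at most $n^{2s}$ choices for a set $S$ of size $s$ and for $\psi|_S$, and we fix one. In case (ii) we may take $Z=N\sm(S\cup\psi(S))$, as this contains every admissible $Z$.

At most $2nps$ pairs $e\subset S\cup Z$ meet $S$. In case (i), fix $z\in\tilde\tau\sm\tau$ and discard the pairs with $z\in\psi(e)$. In case (ii), discard those with $\psi(e)=e$. Either way we lose at most $s$ pairs. For each remaining pair, $\tilde\tau\cup e$ and $\tau\cup\psi(e)$ are distinct $k$-sets. Neither contains $\tilde\tau+w$, so both are unexposed. Each pair shares one of its two $k$-sets with at most two other pairs. Thus if $3t$ of the remaining pairs have both their $k$-sets in $Y$, then some $t$ of them give $2t$ distinct facets.

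Put $\delta=(\log(1/p))^{-1/2}$ and $t=\lceil\delta\lambda s\rceil$. The probability of finding such $t$ pairs is at most
\[
\binom{\lfloor2nps\rfloor}tp^{2t}\le\left(\frac{2ep}\delta\right)^t\le p^{t/2}\le\exp\left(-\tfrac12\lambda s\sqrt{\log(1/p)}\right)=n^{-\omega(s)}.
\]
This beats the union bound over all our choices. Finally, $3t+s=o(\lambda)s$.
\end{proof}

We now show that many facets cannot be packed into a smaller graph. Put $\beta=\lambda^{-1/4}$. In the sparse case
\begin{equation}\label{beta}
\beta\log n+1=o(\log(1/p)),
\end{equation}
since either $\log(1/p)\ge\frac14\log n$ or $\lambda\ge\sqrt n$.

\begin{lem}\label{entropy}
In the sparse case, the following holds with probability $1-O(1/n)$. Take at most $2\beta n$ pieces $(\tau_i,w_i)$, injections $\psi_i:N_{\tau_i}(w_i)\to[n]$, and a set $S$ of pairs from $[n]$. If the family
\[
U=\{\tau_i\cup e:\ e\text{ is a pair in }N_{\tau_i}(w_i)\text{ and }\psi_i(e)\in S\}
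\]
is contained in $Y$, then $|U|\le|S|+o(M)$, uniformly in these choices.
\end{lem}

\begin{proof}
We may assume that each $N_{\tau_i}(w_i)$ has size at most $2np$, and we take a union bound in which it is replaced by an arbitrary subset of $V_{\tau_i}$ of at most this size. There are $\exp(O(\beta M\log n))$ choices for the hinges, subsets and injections. Together with $S$ these determine $U$, and $\bP[U\subset Y]=p^{|U|}$. Also $\sum_Sp^{|S|}=(1+p)^{\binom n2}\le e^M$. So the probability that some choice has $U\subset Y$ and $|U|\ge|S|+\delta M$ is at most
\[
\exp\big(O(\beta\log n+1)M-\delta M\log(1/p)\big).
\]
Take $\delta^2=(\beta\log n+1)/\log(1/p)$. Then $\delta\to0$ by \eqref{beta}, and the bound is at most $e^{-M}$ for large $n$.
\end{proof}

We call $Y$ \emph{typical} if it satisfies the conclusions of Lemmas \ref{basic}, \ref{moved} and \ref{entropy}. In the dense case we use instead the fingerprints of Gaudio and Mossel \cite{GM}, which also appear in \cite{AC}. Let $H(\tau,ab)$ be the subgraph of $G_\tau$ induced by the common neighbours of $a$ and $b$.

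\begin{lem}\label{finger}
In the dense case, with probability $1-O(1/n)$ the graphs $H(\tau,e)$ are non-empty and pairwise non-isomorphic.
\end{lem}

\begin{proof}
Fix $(\tau,e)\ne(\tilde\tau,\tilde e)$, put $Q=\tau\cup e\cup\tilde\tau\cup\tilde e$, and expose the $k$-sets with at most one vertex outside $Q$. This determines the vertex sets $Z$ and $\tilde Z$ of the two graphs. The two ridges between $\tau$ and $\tau\cup e$ determine $(\tau,e)$, so each vertex outside $Q$ lies in $Z\sm\tilde Z$ independently with probability at least $p^2(1-p)$. Hence $|Z\sm\tilde Z|=\Omega(n)$ with probability $1-e^{-\Omega(n)}$.

Given a bijection $\phi:Z\to\tilde Z$, let $Z_0$ be the set of $x\in Z\sm(\tilde Z\cup Q)$ with $\phi(x)\notin Q$. As $e'$ runs over the pairs in $Z_0$, the sets $\tau\cup e'$ and $\tilde\tau\cup\phi(e')$ are all distinct and unexposed. So $\phi$ is an isomorphism with probability $e^{-\Omega(n^2)}$. There are at most $n!$ choices for $\phi$.
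\end{proof}

Our last estimate shows that hidden sets behave much as if each $k$-set were hidden independently with probability $\theta$. Let $A$ and $A'$ be disjoint families of $k$-sets. We say that the pair $(A,A')$ is \emph{present} if $A\subset Y$ and all members of $A\cup A'$ are hidden. Its \emph{size} is $|A|+|A'|$, and its \emph{weight} is $(2p\theta)^{|A|}(2\theta)^{|A'|}$.

\begin{lem}\label{hidden}
Suppose that $\lambda\le\log^2n$ and $n$ is large. If $(A,A')$ has size at most $n^{1/4}$, then the probability that it is present and Lemma \ref{basic}(a) holds is at most its weight.
\end{lem}

\begin{proof}
Let $s$ be the size of the pair, and let $Q$ be the union of its members. There are $\ell=\binom k2s$ choices of $(\tau,ab)$ with $\tau+a+b\in A\cup A'$. Let $T$ be the set of $w\notin Q$ that are adjacent in $G_\tau$ to both $a$ and $b$ for at least one such choice. Each choice does this with probability $p^2$, and any two do so together with probability at most $p^3$. Thus the events $\{w\in T\}$ have probability at least $\ell p^2(1-\ell p)$. They are independent of each other and of the event $\{A\subset Y\}$.

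Expose all $k$-sets with at most one vertex outside $Q$. If Lemma \ref{basic}(a) holds, then $|T|\le7\ell\log^2n=o(np)$, and so every ridge $\sigma\subset Q$ satisfies $|\Gamma_Y(\sigma)\sm(Q\cup T)|\ge0.9np$. This last property is determined by the exposure, and we assume that it holds.

For each $w\in T$, pick $(\tau,ab)$ witnessing that $w\in T$. If $\tau+a+b$ is hidden, then $wa$ or $wb$ is light in $G_\tau$. Consider only the triangles on these edges whose third vertex $z$ is outside $Q\cup T$. They depend on the sets $\tau+w+z$, which are unexposed and are different for different $w$. By \eqref{tail}, the conditional probability that all members of $A\cup A'$ are hidden is at most $\xi^{|T|}$, where $\xi=2e^{-\lambda/12}$. So the probability in the statement is at most
\[
p^{|A|}\,\bE\xi^{|T|}\le p^{|A|}\exp\big(-(n-ks)(1-\xi)(1-\ell p)\ell p^2\big)=p^{|A|}e^{-\ell(\lambda-o(1))},
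\]
since $\lambda(ks/n+\xi+\ell p)=o(1)$. As $e^{-\ell\lambda}=\theta^s$, the lemma follows.
\end{proof}

\section{Structural results}\label{struct}

In this section we study the ways in which a graph can be built from pieces of $Y$.

\begin{defn}
An \emph{assembly} consists of a graph $G'$ with $n-d+1$ vertices, distinct pieces $(\tau_u,w_u)$ for $u\in V(G')$, and isomorphisms $\psi_u$ from $(\tau_u,w_u)$ to $G'[N'(u)]$, where $N'(u)$ is the set of neighbours of $u$ in $G'$. It is \emph{faithful} if all the $\tau_u$ equal a single hinge $\tau$ and, after each $u$ is renamed $w_u$, the graphs $G'$ and $G_\tau$ agree on every pair that is visible in $G_\tau$.
\end{defn}

\begin{prop}\label{faithful}
With probability $1-O(1/n)$, every assembly is faithful.
\end{prop}

The dense case is quick, and we deal with it at the end of the section. Until then we are in the sparse case, and the arguments are deterministic. We fix a typical complex and an assembly for each $n$, and all asymptotics are along this sequence. Every degree in $G'$ is $(1+o(1))np$, so $G'$ has $(1+o(1))M$ edges.

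A \emph{corner} is a pair $(u,e)$, where $u\in V(G')$ and $e$ is an edge of the piece $(\tau_u,w_u)$. Its \emph{source} is the facet $\tau_u\cup e$, and its \emph{target} is the edge $\psi_u(e)$ of $G'$. There are $(1+o(1))M\lambda$ corners. For $S\subset E(G')$, let $m_S(F)$ be the number of corners with source $F$ and target in $S$.

\begin{lem}\label{sample}
Uniformly over $S\subset E(G')$,
\[
\sum_{F\in Y}\big(1-e^{-\beta m_S(F)}\big)\le|S|+o(M).
\]
\end{lem}

\begin{proof}
Regard $V(G')$ as a subset of $[n]$, and choose $I\subset V(G')$ by including each vertex independently with probability $\beta$. Let $U$ be the set of sources of corners $(u,e)$ with $u\in I$ and target in $S$. Corners with the same source have different vertices $u$, so $\bE|U|$ is at least the sum in the statement.

The maps $\psi_u$ are isomorphisms, so $U$ is the family defined in Lemma \ref{entropy}. Thus $|U|\le|S|+o(M)$ whenever $|I|\le2\beta n$. The remaining outcomes contribute at most $n^ke^{-\beta n/3}=o(1)$ to $\bE|U|$.
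\end{proof}

We shall twice use the following observation.

\begin{lem}\label{average}
Let $x_i,y_i\ge0$ satisfy $\sum x_i\le1+o(1)$, $\max y_i\le1+o(1)$ and $\sum x_iy_i\ge1-o(1)$. If at most one $y_i$ exceeds $2/3$, then some $i$ has $x_i,y_i\ge1-o(1)$.
\end{lem}

\begin{proof}
If $y_i$ is largest, then $1-o(1)\le x_iy_i+\frac23(1-x_i)$. So $x_i(y_i-\frac23)\ge\frac13-o(1)$, which gives both bounds.
\end{proof}

The pieces of a single link cover about $M$ facets. The following stability result says that there is essentially no other way for this many pieces to cover so few.

\begin{lem}\label{stability}
Suppose that $U\subset Y$ has size at most $(1+o(1))M$ and contains the sources of almost all corners. Then there is a hinge $\tau$ such that $\tau_u=\tau$ for almost all $u$.
\end{lem}

\begin{proof}
For a hinge $\tau$, put $W_\tau=\{w_u:\tau_u=\tau\}$ and $U_\tau=\{e\in E(G_\tau):\tau\cup e\in U\}$. Let $t_\tau$ count the corners $(u,e)$ with $\tau_u=\tau$ and $e\in U_\tau$. For $a\in V_\tau$, let $x_a=|W_\tau\cap N_\tau(a)|$, and let $y_a$ be the number of edges of $U_\tau$ at $a$. Applying \eqref{mix} in each piece $(\tau,a)$ gives
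\[
2t_\tau\le p\sum_ax_ay_a+C_0\sqrt\lambda\sum_a\sqrt{x_ay_a}.
\]
We have $\sum x_a\le2np|W_\tau|$, $\sum y_a=2|U_\tau|$ and $\sum y_a^2\le4np|U_\tau|$. The vector $(x_a)$ is the adjacency matrix of $G_\tau$ applied to the indicator of $W_\tau$, so Lemma \ref{basic}(b) gives
\[
\sum_ax_ay_a\le2p|W_\tau||U_\tau|+2C_0np\sqrt{|W_\tau||U_\tau|}.
\]
Using Cauchy--Schwarz and $\lambda\le np$, we obtain
\[
t_\tau\le p^2|W_\tau||U_\tau|+O\Big(\sqrt{\lambda np|W_\tau||U_\tau|}\Big).
\]
Now $\sum_\tau|W_\tau|\le n$ and $\sum_\tau|U_\tau|=\binom k2|U|=O(M)$. By Cauchy--Schwarz again, the error terms sum to $O(M\sqrt\lambda)$. Since $\sum t_\tau=(1-o(1))M\lambda$, it follows that
\[
\sum_\tau\frac{|W_\tau|}n\cdot\frac{|U_\tau|}M\ge1-o(1).
\]
At most $n=o(M)$ facets contain two given hinges, so at most one hinge has $|U_\tau|>2M/3$. Lemma \ref{average} completes the proof.
\end{proof}

To apply this, let $m=m_{E(G')}$ and $U=\{F:m(F)\ge\sqrt\lambda\}$. In Lemma \ref{sample} with $S=E(G')$, each $F\in U$ contributes $1-o(1)$, because $\beta\sqrt\lambda\to\infty$. By concavity, every other $F$ contributes at least $m(F)/(2\sqrt\lambda)$. So $|U|\le(1+o(1))M$, and only $O(M\sqrt\lambda)$ corners have their source outside $U$.

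Let $\tau$ be the hinge given by Lemma \ref{stability}, and write $G=G_\tau$, $V=V_\tau$ and $N=N_\tau$. Call a vertex $u$ of $G'$, and each corner $(u,e)$, \emph{native} if $\tau_u=\tau$. Call the other $o(n)$ vertices \emph{foreign}. We rename each native vertex $u$ as $w_u$, and give the remaining names in $V$ to the foreign vertices arbitrarily. So $G$ and $G'$ now have the same vertex set.

\begin{lem}\label{focus}
There is a set $E_0$ of almost all edges of $G$, and an injection $g:E_0\to E(G')$, such that each $e\in E_0$ has $(1-o(1))\lambda$ native corners $(u,e)$ with target $g(e)$.
\end{lem}

\begin{proof}
By \eqref{conc}, almost all edges of $G$ lie in $(1+o(1))\lambda$ triangles. The $o(n)$ foreign names lie in only $o(M\lambda)$ triangles of $G$. So almost all edges have $(1+o(1))\lambda$ native corners.

Fix $0<\delta<1/4$. Let $E_1$ be the set of edges with at least $(1-\delta)\lambda$ native corners. Let $E_2\subset E_1$ consist of those for which no target is shared by $(1-2\delta)\lambda$ of these corners. Choose a uniformly random subset $S$ of $E(G')$. By symmetry, any given collection of corners has at least half its members with target in $S$ with probability at least $1/2$. In particular $\bP[m_S(\tau\cup e)\ge\delta\lambda/6]\ge1/2$ for $e\in E_1$.

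For $e\in E_2$, the native corners can be split into two collections of size at least $\delta\lambda/3$ with no target in common. Indeed, add targets to the first collection in decreasing order of popularity until it is large enough. The two collections behave independently, so the probability above is now at least $3/4$. Taking expectations in Lemma \ref{sample} gives
\[
(1-o(1))\big(\tfrac12|E_1|+\tfrac14|E_2|\big)\le\tfrac12M+o(M),
\]
and hence $|E_2|=o(M)$.

Letting $\delta\to0$ slowly, we obtain $E_0$ and $g$ with all the required properties except injectivity. Lemma \ref{sample} with $S=g(E_0)$ shows that $|E_0|\le|g(E_0)|+o(M)$. So $g$ becomes injective after we delete $o(M)$ edges from $E_0$.
\end{proof}

\begin{lem}\label{identity}
For almost all ordered edges $(u,a)$ of $G$, the vertex $u$ is native and $\psi_u(a)=a$.
\end{lem}

\begin{proof}
Call an ordered edge $(u,b)$ of the piece $(\tau,a)$ \emph{good} if $u$ is native, $ab\in E_0$ and $\psi_u(ab)=g(ab)$. By Lemma \ref{focus}, there is a set $V_0$ of almost all vertices such that, uniformly over $a\in V_0$, almost all ordered edges of $(\tau,a)$ are good. Fix $a\in V_0$, and for $i\in V$ put
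\[
S_i=\{u\in N(a):u\text{ is native},\ \psi_u(a)=i\},\qquad T_i=\{b\in N(a):ab\in E_0,\ i\in g(ab)\}.
\]
Then $\sum|S_i|\le|N(a)|$ and $\sum|T_i|\le2|N(a)|$. Since $g$ is injective, $|T_i\cap T_j|\le1$ for $i\ne j$. Every good edge lies in some $S_i\times T_i$, so \eqref{mix} and Cauchy--Schwarz give
\[
(1-o(1))np\lambda\le p\sum_i|S_i||T_i|+O(np\sqrt\lambda).
\]
Apply Lemma \ref{average} with $x_i=|S_i|/np$ and $y_i=|T_i|/np$. We find a vertex $h(a)$ such that both $S_{h(a)}$ and $T_{h(a)}$ contain almost all of $N(a)$.

Write $S\approx T$ if $|S\triangle T|=o(np)$. Every $u\in S_{h(a)}$ is adjacent in $G'$ to $\psi_u(a)=h(a)$, and so
\begin{equation}\label{dual}
N'(h(a))\approx N(a)\qquad\text{for all }a\in V_0.
\end{equation}
Two vertices of $G$ have $o(np)$ common neighbours, so $h$ is injective on $V_0$.

Almost all ordered edges $(u,b)$ of $G$ satisfy $u,b\in V_0$, $\psi_u(b)=h(b)$ and $h(u),h(b)\in g(ub)$. For such an edge, $h(u)h(b)=g(ub)$ is an edge of $G'$, and hence $\psi_u(b)\in N'(u)\cap N'(h(u))$. As $\psi_u$ is injective, almost all $u$ therefore satisfy $N'(u)\approx N'(h(u))\approx N(u)$. Since $h$ is injective, this applies to $u=h(a)$ for almost all $a$. Comparing with \eqref{dual}, we get $N(a)\approx N(h(a))$, and so $h(a)=a$.
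\end{proof}

It remains to remove the exceptions. Light edges can genuinely be moved, so we restrict attention to heavy ones.

\begin{lem}\label{clean}
For large $n$ there are no foreign vertices, and $\psi_u(a)=a$ for every ordered heavy edge $(u,a)$ of $G$.
\end{lem}

\begin{proof}
Let $G''$ be the graph of heavy edges of $G'$, let $N''(u)$ be the set of neighbours of $u$ in $G''$, and put $L_u=G''[N''(u)]$. The edge $u\psi_u(a)$ is heavy in $G'$ if and only if $w_ua$ is heavy in $G_{\tau_u}$. In particular $|N''(u)|=(1+o(1))np$. Apply Lemma \ref{basic}(c) to the pieces at both ends of an edge of $G'$. We see that fewer than $2K$ of the triangles on this edge have a light edge among their other two. So if $t(e)$ denotes the number of triangles of $G''$ on $e\in E(G'')$, then $t(e)\ge\lambda/2-2K$.

We first show that $L_u$ expands: for every $S\subset N''(u)$,
\begin{equation}\label{expand}
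e_{L_u}(S,N''(u)\sm S)\ge\frac\lambda3\min\{|S|,|N''(u)\sm S|\}.
\end{equation}
We may assume that $S$ is the smaller side. If $|S|\le np/10$, then $e(S,S)\le(1/10+o(1))\lambda|S|$ by \eqref{mix}, while all degrees in $L_u$ are at least $\lambda/2-2K$. If $|S|>np/10$, then by \eqref{mix} there are at least $(1/2-o(1))\lambda|S|$ edges of $G'$ across the cut, and at most $2K|S|$ of them are light. In both cases \eqref{expand} follows.

Let $S_u=N''(u)$ if $u$ is foreign, and let $S_u=\{a\in N''(u):\psi_u^{-1}(a)\ne a\}$ if $u$ is native. Put $\mu=\sum_u|S_u|$. The lemma asserts that $\mu=0$, so suppose that $\mu>0$ for infinitely many $n$.

Let $D=E(G'')\sm E(G)$. If $ua\in D$, then $a\in S_u$ and $u\in S_a$. Let $\mu_0$ be the number of ordered pairs $(u,a)$ with $a\in S_u$ and $ua\in E(G)$. Let $e_u$ be the number of edges of $L_u$ that meet $S_u$, and let $c_u$ be the number with exactly one end in $S_u$. Then $2e_u=c_u+\sum_{a\in S_u}t(ua)$, and summing over $u$ gives
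\begin{equation}\label{count1}
2\sum_ue_u\ge\sum_uc_u+2\sum_{e\in D}t(e)+\frac\lambda3\mu_0.
\end{equation}
On the other hand, apply Lemma \ref{moved} to $\psi_u$, with $S=\psi_u^{-1}(S_u)$ and $Z=N''(u)\sm S_u$. It shows that all but $o(\lambda)|S_u|$ of the edges counted by $e_u$ belong to $D$. An edge $e\in D$ lies in exactly $t(e)$ of the graphs $L_u$, so
\begin{equation}\label{count2}
\sum_ue_u\le\sum_{e\in D}t(e)+o(\lambda\mu).
\end{equation}
Combining \eqref{expand}, \eqref{count1} and \eqref{count2}, we obtain
\begin{equation}\label{polar}
\mu_0+\sum_u\min\{|S_u|,|N''(u)\sm S_u|\}=o(\mu).
\end{equation}

Let $W=\{u:|S_u|>|N''(u)|/2\}$, and note that $W$ contains every foreign vertex. By \eqref{polar} we have $\sum_{u\notin W}|S_u|=o(\mu)$, so $W\ne\emptyset$ and $\mu=O(np|W|)$. By Lemma \ref{identity}, $|W|=o(n)$. The version of \eqref{mix} for links then shows that $W$ spans $o(np|W|)$ edges of $G$. So there are $(1-o(1))np|W|$ heavy edges $au$ of $G$ with $a\in W$ and $u\notin W$.

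Consider such an edge. The vertex $u$ is native. If $\psi_u(a)\ne a$, then $\psi_u(a)\in S_u$, and this accounts for at most $\sum_{u\notin W}|S_u|=o(\mu)$ edges. If $\psi_u(a)=a$, then $au$ is an edge of both $G$ and $G''$. Either $u\in S_a$ and the pair $(a,u)$ is counted by $\mu_0$, or $u\in N''(a)\sm S_a$. As $a\in W$, by \eqref{polar} each possibility accounts for $o(\mu)$ edges. Thus $np|W|=o(\mu)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{faithful}]
In the sparse case we may assume that $Y$ is typical. By Lemma \ref{clean}, every $\tau_u$ equals $\tau$. If $ua$ and $ub$ are heavy edges of $G$, then the isomorphism $\psi_u$ fixes $a$ and $b$. So $ab\in E(G)$ if and only if $ab\in E(G')$.

In the dense case, assume the conclusion of Lemma \ref{finger}; in particular, all links are connected. Suppose that $u$ carries the piece $(\tau,a)$, and that $v=\psi_u(b)$ carries $(\tilde\tau,\tilde a)$. Put $\tilde b=\psi_v^{-1}(u)$. Both $H(\tau,ab)$ and $H(\tilde\tau,\tilde a\tilde b)$ are isomorphic to $G'[N'(u)\cap N'(v)]$, so $\tilde\tau=\tau$ and $\{\tilde a,\tilde b\}=\{a,b\}$. The pieces are distinct, so $\tilde a=b$. By connectivity, all $n-d+1$ pieces of $G_\tau$ occur, and after renaming we have $G'=G_\tau$.
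\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{nonlocal}}\label{upper}

We first pass from the links to the whole complex.

\begin{prop}\label{reduce}
With probability $1-O(1/n)$, for every rearrangement $(Y',f)$ there is a permutation $\pi$ of $[n]$ such that $f(\sigma)=\pi(\sigma)$ for all ridges $\sigma$, and such that the following holds. If $D=Y\sm\pi^{-1}(Y')$ and $D'=\pi^{-1}(Y')\sm Y$, then $(D,D')$ is present and $\partial D=\partial D'$.
\end{prop}

\begin{proof}
We may assume that every assembly is faithful. By Chernoff's inequality, we may also assume that every piece has more than $d$ vertices and has no vertex adjacent to all the others. Choose isomorphisms $\phi_\sigma:B_Y(\sigma)\to B_{Y'}(f(\sigma))$.

We claim that $\phi_\sigma(\sigma)=f(\sigma)$. The set $\rho=\phi_\sigma^{-1}(f(\sigma))$ forms a face of $B_Y(\sigma)$ with each of the other vertices. If $|\rho\sm\sigma|\ge2$, this gives a face with three vertices outside $\sigma$, which is impossible. If $\rho=\sigma-x+v$, then $v$ is adjacent to all other vertices of the piece $(\sigma-x,x)$. So $\rho=\sigma$.

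Fix a hinge $\tau'$, and let $G'$ be its link in $Y'$. For $u\notin\tau'$, put $\sigma=f^{-1}(\tau'+u)$, and assign to $u$ the piece $(\phi_\sigma^{-1}(\tau'),\phi_\sigma^{-1}(u))$ and the restriction of $\phi_\sigma$ to $\Gamma_Y(\sigma)$. Different vertices $u$ give different ridges $\sigma$, so this is an assembly. Since it is faithful, there is a hinge $\tau$ with $\phi_{\tau+w}(\tau)=\tau'$ for every $w\notin\tau$. The map $\tau'\mapsto\tau$ is injective and hence bijective. Writing $h$ for its inverse, we have
\[
\phi_\sigma(\tau)=h(\tau)\qquad\text{for every ridge $\sigma$ and every hinge }\tau\subset\sigma.
\]

Next we show that, for $x\in\sigma$, the vertex $\phi_\sigma(x)$ does not depend on $\sigma$. It suffices to compare ridges $\sigma=\tau+w$ and $\tilde\sigma=\tau+\tilde w$ with $x\in\tau$ and $w\ne\tilde w$, since any two ridges containing $x$ are joined by a sequence of such exchanges. Put
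\[
T_1=h(\tau),\qquad T_2=h(\tau-x+w),\qquad T_3=h(\tau-x+\tilde w).
\]
The pairwise unions of these sets are $f(\sigma)$, $f(\tilde\sigma)$ and $f(\tau-x+w+\tilde w)$, which are distinct $d$-sets. So $T_2=T_1-\phi_\sigma(x)+z$ and $T_3=T_1-\phi_{\tilde\sigma}(x)+\tilde z$ for distinct $z,\tilde z\notin T_1$. If $\phi_\sigma(x)\ne\phi_{\tilde\sigma}(x)$, then $T_2\cup T_3=T_1+z+\tilde z$ has $d+1$ elements, a contradiction.

Let $\pi(x)$ be the common value of $\phi_\sigma(x)$. Any two vertices lie in a common ridge, so $\pi$ is a permutation, and it induces $f$. Replace $Y'$ by $\pi^{-1}(Y')$ and $\phi_\sigma$ by $\pi^{-1}\phi_\sigma$. Now the assembly for $\tau$ assigns the piece $(\tau,u)$ to $u$. Faithfulness says that every member of $Y\triangle Y'$ is hidden. Finally, each ridge lies in equally many facets of $Y$ and of $Y'$, so $\partial D=\partial D'$.
\end{proof}

Call a pair $(A,A')$ of disjoint families of $k$-sets \emph{closed} if $\partial A=\partial A'\ne\emptyset$. We start by excluding small closed pairs.

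\begin{lem}\label{small}
Fix $0<\varepsilon\le1$, and suppose that $\lambda\le\log^2n$ and $q\le n^{-\varepsilon}$. Then with high probability no closed pair of size at most $n^{\varepsilon/(2k)}$ is present.
\end{lem}

\begin{proof}
Let $(A,A')$ be closed, with $|A|=a$, $|A'|=a'$ and $s=a+a'$. If $x\in F\in A$, then the $d$ ridges of $F$ containing $x$ lie in $d$ different members of $A'$. The same holds with $A$ and $A'$ exchanged. So the two families cover the same vertices, and the number of these is at most
\[
\frac kd\min\{a,a'\}\le a+\frac{a'}2\le s.
\]
Hence there are at most $n^{a+a'/2}s^{ks}$ closed pairs with the given $a$ and $a'$. Since $p\theta=q/n$ and $\theta\le qn^{-1/2}$, each has weight at most $(2q)^sn^{-a-a'/2}$. By Lemmas \ref{basic} and \ref{hidden}, the probability that one of size at most $n^{\varepsilon/(2k)}$ is present is at most
\[
o(1)+\sum_{2\le s\le n^{\varepsilon/(2k)}}s(2qs^k)^s\le o(1)+\sum_{s\ge2}s(2n^{-\varepsilon/2})^s=o(1).\qedhere
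\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduce}, it is enough to show that with high probability no closed pair is present.

Suppose first that $\lambda>\log^2n$. By \eqref{tail}, with probability $1-O(1/n)$ any two vertices of any link have at least $\lambda/2$ common neighbours. Then all edges are heavy and no $k$-set is hidden. This proves the theorem in this range, with failure probability $O(1/n)$.

Now suppose that $\lambda\le\log^2n$. The right-hand side of \eqref{logR} decreases for $\lambda\ge1$, so by \eqref{window} we can choose $C$ such that $R\le2^{-k-2}$. Then $q=(Rp)^{1/k}\le n^{-1/(3k)}$ and $\theta\le n^{-1/2}$.

We grow pairs $(A,A')$ of disjoint families with $\partial A'\subset\partial A$, starting from a pair $(\{F\},\emptyset)$. If the current pair is closed, we stop. Otherwise, let $\sigma$ be the lexicographically first ridge in $\partial A\sm\partial A'$. A \emph{step} adds to $A'$ a $k$-set $F'=\sigma+z$ and, for each ridge of $F'$ outside $\partial A$, adds to $A$ one $k$-set containing that ridge. We allow only steps that keep the families disjoint, and then all the added sets are new and distinct. Put $t=\lceil\log^2n\rceil$. After at most $t$ steps the pair has size at most $1+kt$.

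Let us sum, over all possible steps from such a pair, the factor by which the weight is multiplied. Each set added to $A$ has at most $n$ choices, and so contributes at most $2np\theta=2q\le1$. If $z$ lies in no member of $A$, then exactly $d$ sets are added to $A$. These steps contribute at most $n\cdot2\theta\cdot(2q)^d=2^kR\le1/4$. There are only $O(t)$ other choices for $z$, and they contribute $O(t\theta)=o(1)$. So the sum is at most $1/2$, and the pairs reachable in exactly $t$ steps have total weight at most $n^k2^{-t}=o(1)$. By Lemmas \ref{basic} and \ref{hidden}, with high probability none of them is present. By Lemma \ref{small}, with high probability no closed pair of size at most $1+kt$ is present either.

Finally, suppose that some closed pair $(D,D')$ is present. Since $\partial D=\partial D'$, we can run the process with $A\subset D$ and $A'\subset D'$, and all pairs that arise are present. The process either lasts for $t$ steps or stops earlier at a closed pair. We have just excluded both possibilities.
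\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlocal}]
We may assume that $\varepsilon\le1$ and, by Theorem \ref{main}, that $\lambda\le\log^2n$. Then $q=\sqrt{n\lambda}\,e^{-dk\lambda/2}\le n^{-\varepsilon/3}$ for large $n$. Put $\delta=\varepsilon/(6k)$, and assume the conclusions of Lemma \ref{basic}, Proposition \ref{reduce} and Lemma \ref{small} (with $\varepsilon/3$ in place of $\varepsilon$).

Suppose that $Y'\ne Y$ has the same deck as $Y$ and that $|Y\triangle Y'|\le n^\delta$. If $B_{Y'}(\sigma)\ne B_Y(\sigma)$, then either $\sigma$ lies in a member of $Y\triangle Y'$, or $\sigma=\tau+w$, where $\tau+a+b\in Y\triangle Y'$ and $w$ is a common neighbour of $a$ and $b$ in $G_\tau$. There are $O(n^\delta\log^2n)=o(n)$ such ridges. As the decks agree, there is a rearrangement $(Y',f)$ in which $f$ fixes all other ridges. A non-trivial permutation of $[n]$ moves at least $\binom{n-2}{d-1}\ge n-2$ ridges, so the permutation in Proposition \ref{reduce} is the identity. Hence $(Y\sm Y',Y'\sm Y)$ is closed and present, contrary to Lemma \ref{small}.
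\end{proof}

\section{Proof of Theorem \ref{lower}}\label{lowersec}

A \emph{triangle} of a complex is a set of three facets of the form $\tau+a+b$, $\tau+a+w$ and $\tau+b+w$. Call a facet \emph{lonely} if it belongs to no triangle, and let $L(Y)$ be the set of lonely facets. For graphs, one obtains a lower bound by switching two edges that lie in no triangle, as in \cite{JKRS}. By Theorem \ref{nonlocal}, no bounded switch is available near our threshold. Instead we use a counting argument, as in \cite{GM,AC}, but we apply it only to the lonely facets.

\begin{lem}\label{lonely}
If $R\ge1$, then $p=o(1)$ and $n^dq\ge n^{3/2}$, and with high probability $|L(Y)|\ge\frac12\binom nkp\theta$.
\end{lem}

\begin{proof}
From $n^kp^d\theta^k\ge1$ we get $\theta\ge1/n$ and $p\ge n^{-k/d}$. The first bound gives $\lambda=O(\log n)$, so $p=o(1)$ and $np^3=o(1)$. The second gives $q\ge p^{1/k}\ge n^{-1/d}$, so $n^dq\ge n^{3/2}$.

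A facet $F$ is lonely exactly when no vertex $w\notin F$ forms a facet with two of the ridges of $F$. For each $w$ this happens independently with probability $\gamma=\binom k2p^2+O(p^3)$, and $(1-\gamma)^{n-O(1)}=(1+o(1))\theta$. So $\bE|L(Y)|=(1+o(1))\binom nkp\theta$, which has order $n^dq$ and tends to infinity.

For the second moment, take distinct $k$-sets $F$ and $\tilde F$, and consider only the vertices $w\notin F\cup\tilde F$. If $F$ and $\tilde F$ share no ridge, then the relevant $k$-sets are all distinct, and both are lonely facets with probability at most $(1+o(1))p^2\theta^2$. There are $O(n^{k+1})$ pairs that share a ridge, and for each the probability is $O(p^2\theta)$. Their total contribution is $O(n^{-d}/\theta)(\bE|L(Y)|)^2=o((\bE|L(Y)|)^2)$. The lemma follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By \eqref{logR}, $\log R$ is a concave function of $p$. At $p=Cn^{-1-1/d}$ we have $R=(1+o(1))C^d$, and at $np^2=\lambda_d-C$ we have \eqref{window}. So for large $C$ we have $R\ge4(6e)^k$ throughout the range of the theorem.

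Call a complex \emph{determined} if every complex with isomorphic neighbourhoods at all ridges is isomorphic to it. Define the \emph{profile} of a complex $X$ to be the pair $(X_0,\nu)$, where $X_0=X\sm L(X)$ and $\nu(\sigma)$ is the number of lonely facets containing the ridge $\sigma$.

Suppose that $X$ and $X'$ have the same profile, and let $\sigma$ be a ridge. Then $|\Gamma_X(\sigma)|=|\Gamma_{X'}(\sigma)|$. A facet of $B_X(\sigma)$ or $B_{X'}(\sigma)$ that does not contain $\sigma$ has the form $\sigma-x+v+w$. It forms a triangle with $\sigma+v$ and $\sigma+w$, so all three belong to $X_0$. Thus any bijection between the vertex sets that fixes $\sigma\cup\Gamma_{X_0}(\sigma)$ pointwise is an isomorphism from $B_X(\sigma)$ to $B_{X'}(\sigma)$. It follows that at most $n!$ complexes with a given profile are determined.

Let $r=\binom nd$ and $m_0=\frac12\binom nkp\theta$, and fix an integer $m\ge m_0$. If $|L(X)|=m$, then $\nu$ sums to $km$, so there are at most $\binom{r+km}{km}$ possibilities for $\nu$. Also $\bP[Y=X]\le(2p)^m\,\bP[Y=X_0]$. Summing over profiles, and using $\sum_{X_0}\bP[Y=X_0]\le1$, we obtain
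\[
\bP[Y\text{ is determined and }|L(Y)|=m]\le n!\binom{r+km}{km}(2p)^m\le n!\left(2pe^k\Big(1+\frac r{km}\Big)^k\right)^m.
\]
Now $km/r\ge(n-d)p\theta/2\ge q/3$ and $p/q^k=1/R$. So for large $n$,
\[
2pe^k\Big(1+\frac r{km}\Big)^k\le2(6e)^k\max\{p,1/R\}\le\frac12.
\]
By Lemma \ref{lonely}, $m_0=\Omega(n^{3/2})$, and the probability that $Y$ is determined is at most $o(1)+n!\,2^{1-m_0}=o(1)$.
\end{proof}

Theorem \ref{intro} is immediate from Theorems \ref{main} and \ref{lower}.

\section{Some further questions}\label{questions}

Our arguments show that reconstruction fails when $R$ is a large constant and, at the upper transition, succeeds when $R$ is a small constant. We do not know what happens in between. There the possible exchanges form a sparse random exact cover problem, and one might expect a transition like that of random constraint satisfaction.

\begin{qu}
Is there a constant $x_d$ such that, for $np^2=\lambda_d+x$, the complex $Y_d(n,p)$ is determined by its deck with high probability when $x>x_d$, and with high probability is not when $x<x_d$?
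\end{qu}

It would also be good to know the size of the smallest ambiguity just below the threshold. Theorem \ref{nonlocal} gives only a small power of $n$, whereas there are $n^{d-1/(2d+2)+o(1)}$ lonely facets.

The proof of Theorem \ref{main} does not provide an efficient algorithm. Can $Y_d(n,n^{-\alpha})$ be assembled in polynomial time for every $\alpha<1/2$? Finally, Adhikari and Chakraborty \cite{AC} also suggested studying $2$-neighbourhoods, and we do not know the threshold in that case.

\begin{thebibliography}{99}

\bibitem{AC} K.~Adhikari and S.~Chakraborty. Shotgun assembly of the Linial--Meshulam model. \emph{Electron. J. Combin.}, 32(3):P3.41, 2025. arXiv:2209.10942.

\bibitem{Chen} Y.~Chen. The second reconstruction transition for random graphs from 2-neighborhoods. arXiv:2611.07890, 2026.

\bibitem{DJM} J.~Ding, Y.~Jiang and H.~Ma. Shotgun threshold for sparse Erd\H{o}s--R\'enyi graphs. arXiv:2208.09876, 2022.

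\bibitem{GM} J.~Gaudio and E.~Mossel. Shotgun assembly of Erd\H{o}s--R\'enyi random graphs. \emph{Electron. Commun. Probab.}, 27:1--14, 2022.

\bibitem{HT} H.~Huang and K.~Tikhomirov. Shotgun assembly of unlabeled Erd\H{o}s--R\'enyi graphs. \emph{Probab. Theory Related Fields}, 192:575--624, 2025.

\bibitem{JKRS} T.~Johnston, G.~Kronenberg, A.~Roberts and A.~Scott. Shotgun assembly of random graphs. \emph{Probab. Theory Related Fields}, 196:987--1026, 2026.

\bibitem{Kelly} P.~J. Kelly. A congruence theorem for trees. \emph{Pacific J. Math.}, 7:961--968, 1957.

\bibitem{LR} J.~Lei and A.~Rinaldo. Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.}, 43:215--237, 2015.

\bibitem{LM} N.~Linial and R.~Meshulam. Homological connectivity of random 2-complexes. \emph{Combinatorica}, 26:475--487, 2006.

\bibitem{MW} R.~Meshulam and N.~Wallach. Homological connectivity of random $k$-dimensional complexes. \emph{Random Structures Algorithms}, 34:408--417, 2009.

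\bibitem{MU} M.~Mitzenmacher and E.~Upfal. \emph{Probability and Computing}. Cambridge University Press, 2005.

\bibitem{MR} E.~Mossel and N.~Ross. Shotgun assembly of labeled graphs. \emph{IEEE Trans. Network Sci. Eng.}, 6:145--157, 2019.

\bibitem{PRS} M.~Przykucki, A.~Roberts and A.~Scott. Shotgun reconstruction in the hypercube. \emph{Random Structures Algorithms}, 60:117--150, 2022.

\bibitem{Ulam} S.~M. Ulam. \emph{A Collection of Mathematical Problems}. Interscience, 1960.

\end{thebibliography}

\end{document}
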